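\documentclass[12pt]{amsart}
\usepackage[text={500pt,650pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poi}{Poiss}

\begin{document}

\title[Replica symmetry for a real number of replicas]{Replica symmetry for any real number $s>1$ of replicas\\ in sparse inference and diluted spin glasses}
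\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an arbitrary spin system with finitely many spin values and positive weights on a sparse random factor graph. For every real $s>1$ we prove that $N^{-1}\ln\E Z_N^s$ converges and that the limit is replica symmetric. It is the largest value of the Bethe functional over the endogenous solutions of the cavity equation with $s$ replicas, that is, the solutions whose messages can be read off a single spin configuration. No convexity, symmetry or high temperature condition is assumed. The formula gives the R\'enyi divergences of all orders $s>1$ in sparse optimal Bayesian inference, including block models with any number of communities and any positive connectivity matrix. It also gives upper large deviations of the free energy of diluted spin glasses, and the real moments of the number of solutions of random constraint satisfaction problems.
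\end{abstract}
\maketitle

\section{Introduction}

The moments $\E Z_N^s$ of a random partition function connect several problems that are usually studied separately. Near $s=0$ they encode the quenched free energy. At $s=1$, tilting the disorder by $Z_N$ produces the planted model, whose Gibbs measure is the posterior of an optimal Bayesian inference problem. For $s>1$ they govern the probability that the free energy is atypically large and, when $Z_N$ is a likelihood ratio, they give the R\'enyi divergences between the planted and null models. The replica method computes these moments for integer $s$ and continues the answer to real $s$. We ask when this continuation is correct for models on sparse graphs.

At $s=1$, Barbier and Panchenko \cite{BP} showed that after a small perturbation all multioverlaps concentrate, and they proposed this as a route to replica symmetric formulas for sparse models. Such formulas are known under a convexity assumption \cite{CKPZ}, and in cases where the cavity equation has only one relevant solution \cite{YP}. For the two-community block model, Dominguez and Mourrat \cite{DM} deduced from \cite{BP} that the limiting free energy, if it exists, is the Bethe functional at \emph{some} solution of the cavity equation. They raised the problem of selecting this solution, and showed in a bipartite example that maximising the functional over all trial laws is wrong. At $s=0$ replica symmetry can be broken. The M\'ezard--Parisi formula was recently proved for diluted models with a convex structure \cite{OA,Pa}, and convexity has been removed for several fully connected models \cite{CIM,CCM}.

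Real moments of the Sherrington--Kirkpatrick model were computed by Talagrand \cite{Ta} (see also \cite{CGKLM}). They are replica symmetric for $s\ge1$, and need not be for $s<1$. For diluted models, the cavity equation and the Bethe functional with a real number of replicas come from the non-rigorous large deviation cavity method of Rivoire \cite{Ri}; see also \cite{PR}. The usual tools do not justify these predictions. For non-integer $s$ the tilted disorder has no Nishimori identity, and it is not independent given a planted configuration. The remainder in the interpolation method \cite{FL} has no sign in general. The convexity of the one-body problem, which serves as a substitute in fully connected models, already fails in sparse inference \cite{KM}.

In this paper we prove that the replica symmetric formula holds for \emph{every} real $s>1$ and \emph{every} choice of positive weights, at all densities, and we determine which solution of the cavity equation must be used. A solution defines a random tree carrying messages and spins. Borrowing a term of Aldous and Bandyopadhyay \cite{AB}, we call it \emph{endogenous} if the messages are functions of the tree and of one spin configuration. We show that each endogenous solution gives a lower bound on the moment. We also show that, after a small perturbation, the tilted model converges locally to an endogenous solution attaining this bound.

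The proof has three ingredients. First, a gaussian perturbation forces a pure state for all $s>1$; the computation is that of stochastic localisation \cite{El}, carried out under the tilt. Second, we count graphs with prescribed local statistics, following Bordenave and Caputo \cite{BoC} (see also \cite{BBS,RY}). The resulting entropy is a version of Bowen's $f$-invariant \cite{Bo,Sh}. Third, we compute the entropy of a spin given all spins that precede it in the order defined by a branching random walk on the tree. Entropy formulas based on i.i.d.\ random orders appear in \cite{Al,AP}. Our order is modelled on the travelling fronts of spatial coupling \cite{KRU}, and its remote past plays the role that it has in the Rokhlin--Sinai theorem. Planting two replicas with a common remote past gives a lower bound which replaces interpolation.

\section{Setting and main results}

\subsection{Sparse factor graphs: base model}

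Fix a set $\Sigma$ of $q$ spin values, a finite family of weight functions $\psi:\Sigma^{k_\psi}\to(0,\infty)$ with $k_\psi\ge1$, and densities $\alpha_\psi>0$. The random factor graph $G$ has variables $1,\ldots,N$. Independently for each $\psi$ and each tuple in $\{1,\ldots,N\}^{k_\psi}$, it has $\Poi(\alpha_\psi N^{1-k_\psi})$ factors $a$ with weight $\psi_a=\psi$, arity $k_a=k_\psi$, and list of arguments $\partial a$ equal to this tuple. We write $\partial i$ for the factors adjacent to a variable $i$.

Let $(e_x)_{x\in\Sigma}$ be the standard basis of $\R^\Sigma$. Let $g:[0,\infty)^\Sigma\to\R$ be positively homogeneous of degree one and continuously differentiable away from the origin. It accounts for a prior, an external field or a mean-field term. We define
\begin{equation}\label{model}
\cH_N(\sigma):=g\Big(\sum_{i\le N}e_{\sigma_i}\Big)+\sum_a\ln\psi_a(\sigma_{\partial a})\,,\qquad
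Z_N:=\sum_{\sigma\in\Sigma^N}e^{\cH_N(\sigma)}\,,\qquad
\varphi_N(s):=\frac1N\ln\E Z_N^s\,.
\end{equation}
Throughout, $s>1$ is a real number and $C$ denotes constants that do not depend on $N$. We write $H$ for Shannon entropy and $|\cdot|$ for the Euclidean norm of a vector. For finite measures, $\KL(\mu|\nu):=\int\ln(d\mu/d\nu)\,d\mu-\mu(1)+\nu(1)$.

\subsection{Examples}\label{sec:examples}

With $g$ linear, the setting contains the diluted $p$-spin models with finitely many coupling values, random $K$-SAT at positive temperature, and Potts models with couplings of either sign.

It also contains sparse optimal Bayesian inference. Let the signal $\sigma^*$ have i.i.d.\ entries with a positive law $P^*$. Observe $\Poi(\alpha N)$ uniformly chosen $k$-tuples through a channel $P_{\rm out}(y\mid x_1,\ldots,x_k)>0$ with finitely many outputs. In the null model the outputs are i.i.d.\ with a positive law $P_0$. Take
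\[
\psi_y=P_{\rm out}(y\mid\cdot)/P_0(y)\,,\qquad \alpha_y=\alpha P_0(y)\,,\qquad g(n)=\sum_xn_x\ln P^*(x)\,.
\]
Then $Z_N$ is the likelihood ratio of the two models and the Gibbs measure is the posterior.

In the stochastic block model, in its Poisson form, each ordered pair $(i,j)$ carries $\Poi(c(\sigma_i^*,\sigma_j^*)/2N)$ edges, where $c$ is any symmetric matrix with positive entries. In the null model $c$ is replaced by a constant $d>0$. The likelihood ratio is again $Z_N$, with
\[
\psi=c/d\,,\qquad\alpha=d/2\,,\qquad g(n)=\sum_xn_x\ln P^*(x)-\frac{\sum_{x,y}(c(x,y)-d)\,n_xn_y}{2\sum_xn_x}\,.
\]

\subsection{The cavity equation with $s$ replicas}

A \emph{message} is an element of $\Pr(\Sigma)\subset\R^\Sigma$, and we extend each $\psi$ multilinearly to messages. A \emph{random star} consists of a root variable $o$ and, for each $\psi$ and $j\le k_\psi$, of $\Poi(\alpha_\psi)$ factors with weight $\psi$ whose $j$th argument is $o$. Their other arguments are distinct new variables, the children of $o$.

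Let $\pi\in\Pr(\Pr(\Sigma))$, and put $\bar m:=\int m\,\pi(dm)$ and $p_\pi(x):=\exp\partial_xg(\bar m)$. Give the children i.i.d.\ messages $m_v\sim\pi$ and set
\begin{equation}\label{BP}
m_o(x):=\frac1V\,p_\pi(x)\prod_{a\in\partial o}\psi_a\big(e_x,(m_v)_{v\in\partial a\setminus o}\big)\,,
\end{equation}
where $e_x$ occupies the position of $o$ and $V$ is the normalising constant. We call $\pi$ a \emph{solution of the cavity equation} if
\begin{equation}\label{cavity}
\E[V^sf(m_o)]=\kappa(\pi)\int f\,d\pi\quad\text{for all continuous }f\,,\qquad\text{where }\kappa(\pi):=\E V^s\,.
\end{equation}
The \emph{Bethe functional} is
\begin{equation}\label{bethe}
\cB_s(\pi):=\ln\E V^s-\sum_\psi\alpha_\psi(k_\psi-1)\Big(\int\psi(m_1,\ldots,m_{k_\psi})^s\,d\pi^{\otimes k_\psi}-1\Big)\,.
\end{equation}

Attaching independent stars to the children, and so on, produces a Galton--Watson factor tree $T$. The depth of a variable is the number of factors between it and the root. Cut $T$ at depth $L$, let $r_L$ be the number of variables of depth less than $L$, and give the variables of depth $L$ i.i.d.\ messages with law $\pi$. Define
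\begin{equation}\label{WL}
W_L(\sigma):=\prod_{{\rm depth}(v)<L}p_\pi(\sigma_v)\prod_a\psi_a(\sigma_{\partial a})\prod_{{\rm depth}(v)=L}m_v(\sigma_v)\,,\qquad \mathcal Z_L:=\sum_\sigma W_L(\sigma)\,.
\end{equation}
Tilt the law of the tree and of these messages by $\mathcal Z_L^s\,\kappa(\pi)^{-r_L}$, compute the other messages by \eqref{BP}, and sample $\sigma$ from $W_L/\mathcal Z_L$. Note that $\mathcal Z_L$ is the product of the $r_L$ normalising constants in \eqref{BP}. Hence, if $\pi$ solves \eqref{cavity}, these laws are consistent probability measures as $L$ varies. They define a law $\hat\rho_\pi$ of a triple $(T,m,\sigma)$, where $m=(m_v)_{v\in T}$ and $m_o\sim\pi$. We write $\rho_\pi$ for the law of $(T,\sigma)$, and $\rho_\pi^n$ for the law of $(T,\sigma^1,\ldots,\sigma^n)$ when the $n$ replicas are sampled independently given $(T,m)$.

The solution $\pi$ is \emph{endogenous} if, under $\hat\rho_\pi$, the message $m_o$ is almost surely equal to a measurable function of $(T,\sigma)$.

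\subsection{Main results}

\begin{theorem}[Replica symmetric formula]\label{ThMain}
For every model \eqref{model} and every real $s>1$, the limit $\varphi(s):=\lim_{N\to\infty}\varphi_N(s)$ exists and
\begin{equation}\label{formula}
\varphi(s)=\max\big\{\cB_s(\pi)\,:\,\pi\text{ is an endogenous solution of \eqref{cavity}}\big\}\,.
\end{equation}
\end{theorem}

\subsubsection*{Perturbed model}
The maximisers describe the samples that dominate the moment. Let $e(\sigma):=(e_{\sigma_i})_{i\le N}$, let $z$ be an independent standard gaussian vector in $\R^{N\times\Sigma}$, and for $\lambda\ge0$ put
\[
\cH_{N,\lambda}(\sigma):=\cH_N(\sigma)+\sqrt\lambda\,z\cdot e(\sigma)-\lambda N/2\,.
\]
Let $Z_{N,\lambda}$, $\varphi_N(s,\lambda)$ and $\la\,\cdot\,\ra$ be the corresponding partition function, normalised log-moment and Gibbs average. Under the \emph{tilted law} $\PP^s$, with expectation $\E^s$, the pair $(G,z)$ has density $Z_{N,\lambda}^s/\E Z_{N,\lambda}^s$, and the replicas $\sigma^1,\sigma^2,\ldots$ are sampled independently from the Gibbs measure. Let $\pi_N:=N^{-1}\sum_{i\le N}\delta_{\la e_{\sigma_i}\ra}$ be the empirical distribution of the marginals.

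Consider finite factor graphs whose variables carry marks in a finite set. The tree seen from a variable is the universal cover rooted there, with the marks lifted. The graphs \emph{converge locally} to a law $\rho$ on rooted marked trees if, for each $L$, the empirical distribution of these trees cut at depth $L$ converges to the corresponding marginal of $\rho$, and the average degree converges to the mean degree of the root under $\rho$. For random graphs this is understood in distribution, and $\rho$ may be random.

\begin{theorem}[Replica symmetry of the tilted model]\label{ThLocal}
For every $s>1$ there is a sequence $\lambda_N\to0$ with the following property. Every subsequence has a further subsequence along which, under $\PP^s$, the measure $\pi_N$ converges in distribution to a random $\pi$ which is almost surely an endogenous solution attaining the maximum in \eqref{formula}. Jointly with this, $(G,\sigma^1,\ldots,\sigma^n)$ converges locally to $\rho_\pi^n$ for every $n$. In particular, the multioverlaps satisfy
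\[
\frac1N\sum_{i\le N}\prod_{\ell\le n}\mathbf 1(\sigma_i^\ell=x_\ell)\longrightarrow\int\prod_{\ell\le n}m(x_\ell)\,\pi(dm)\,.
\]
\end{theorem}

Thus the multioverlaps have no thermal fluctuations in the limit. When the maximiser is unique they have no fluctuations at all, which is strong replica symmetry in the sense of \cite{BP}. We now list some consequences of Theorem~\ref{ThMain}.

\begin{corollary}[R\'enyi divergences]\label{CorRenyi}
In the two inference models of Section~\ref{sec:examples}, the R\'enyi divergence of order $s>1$ of the planted model from the null model equals $N\varphi(s)/(s-1)+o(N)$.
\end{corollary}

\begin{corollary}[Large deviations of the free energy]\label{CorLD}
If the convex function $\varphi$ is differentiable at $s>1$ and $x=\varphi'(s)$, then
\[
\lim_{\eps\downarrow0}\liminf_{N\to\infty}\frac1N\ln\PP\big(\ln Z_N\ge N(x-\eps)\big)=\varphi(s)-sx\,,
\]
and the same holds with $\limsup$.
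\end{corollary}

\begin{corollary}[Hard constraints]\label{CorHard}
Allow the weights to vanish, and let $\varphi^\delta(s)$ be given by \eqref{formula} for the weights $\psi+\delta$. Then $\varphi_N(s)$ converges to $\lim_{\delta\downarrow0}\varphi^\delta(s)$ for every $s>1$.
\end{corollary}

This applies to the number of solutions of random $K$-SAT, and to the number of colourings or independent sets of a sparse random graph, at every density.

\begin{corollary}[Convex models]\label{CorConvex}
Suppose that $g$ is linear and that $\Phi(\pi):=\sum_\psi\alpha_\psi\int\psi^s\,d\pi^{\otimes k_\psi}$ is convex. Then $\varphi(s)$ is the maximum of $\cB_s$ over all of $\Pr(\Pr(\Sigma))$. This is the case for $K$-SAT at positive temperature when $1<s\le2$.
\end{corollary}

We do not know whether, in a general model, a solution that is not endogenous can have a Bethe value larger than $\varphi(s)$.

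\subsection{Outline of the paper}
Section~\ref{sec:local} shows that the local limits of the tilted model are the laws $\rho_\pi^n$. Section~\ref{sec:entropy} contains the entropy estimates, of which Proposition~\ref{PropPair} is the central one. In Section~\ref{sec:proof} we obtain matching bounds and deduce endogeny from the case of equality. The corollaries are proved in Section~\ref{sec:cor}. A counting lemma and an algebraic identity are proved in the Appendix.

\section{Local limits of the tilted model}\label{sec:local}

\subsection{The perturbation forces a pure state}

Let $\mathsf m:=\la e(\sigma)\ra$, let $\mathsf C$ be the covariance matrix of $e(\sigma)$ under the Gibbs measure, and let $\|\mathsf C\|$ be its Frobenius norm.

\begin{lemma}\label{LemPure}
We have $\partial_\lambda\varphi_N(s,\lambda)=\binom s2N^{-1}\E^s|\mathsf m|^2\in[0,\binom s2]$ and $\partial_\lambda\E^s|\mathsf m|^2\ge\E^s\|\mathsf C\|^2$.
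\end{lemma}

\begin{proof}
Realise $\sqrt\lambda z$ as a Brownian motion $\beta_\lambda$, and write $Z=Z_{N,\lambda}$. Since $|e(\sigma)|^2=N$, It\^o's formula gives $dZ=Z\,\mathsf m\cdot d\beta$ and $d\mathsf m=\mathsf C(d\beta-\mathsf m\,d\lambda)$. The drift of $Z^s$ is $\binom s2Z^s|\mathsf m|^2$, which is the first claim. The drift of $Z^s|\mathsf m|^2$ is
\[
Z^s\Big(\tbinom s2|\mathsf m|^4+\|\mathsf C\|^2+2(s-1)\,\mathsf m\cdot\mathsf C\mathsf m\Big)\,.
\]
Therefore $\partial_\lambda\E^s|\mathsf m|^2=\binom s2\Var_{\PP^s}(|\mathsf m|^2)+\E^s\|\mathsf C\|^2+2(s-1)\E^s[\mathsf m\cdot\mathsf C\mathsf m]$, and all three terms are non-negative.
\end{proof}

For a probability measure $\mu$ on $\Sigma^N$ define
\[
\eta(\mu):=\sup_{|f|\le1}\frac1N\sum_{i,x}\big|\Cov_\mu\big(f(\sigma),\mathbf 1(\sigma_i=x)\big)\big|\,.
\]
The vector $c=\Cov_\mu(f,e(\sigma))$ satisfies $|c|^2=\Cov_\mu(f,c\cdot e(\sigma))\le(c\cdot\mathsf Cc)^{1/2}$. Hence $\eta(\mu)^2\le q\|\mathsf C\|/N$. We will use two standard properties (compare \cite{BC}).

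\begin{itemize}
\item[(P1)] For a fixed number of uniformly chosen sites, the expected total variation distance between the joint law of their spins and the product of their marginals is $O(\eta(\mu))$. This follows by splitting off one site at a time. In particular, the variance of $N^{-1}\sum_ie_{\sigma_i}$ is $O(\eta(\mu))$.
\item[(P2)] If $\mu'$ has a density $w\le A$ with respect to $\mu$, then the marginals of $\mu$ and $\mu'$ are at average $\ell^1$ distance at most $A\eta(\mu)$, and $\eta(\mu')\le2A\eta(\mu)$. Indeed, $\mu'(h)-\mu(h)=\Cov_\mu(w,h)$ and $\Cov_{\mu'}(f,h)=\Cov_\mu(w(f-\mu'(f)),h)$.
\end{itemize}

\subsection{The cavity computation}

\begin{proposition}\label{PropCavity}
Suppose that $\lambda_N\to0$ and $\E^s\|\mathsf C\|=o(N)$ along some subsequence. Along a further subsequence, $\pi_N$ converges in distribution under $\PP^s$ to a random solution $\pi$ of \eqref{cavity} and, jointly, $(G,\sigma^1,\ldots,\sigma^n)$ converges locally to $\rho_\pi^n$ for every $n$.
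\end{proposition}

\begin{proof}
Remove the last $r$ variables and the factors adjacent to them. Let $Z^{(r)}$, $\mu^{(r)}$ and $\pi^{(r)}$ be the partition function, the Gibbs measure and the empirical distribution of marginals of what remains. Since $g$ is Lipschitz, both $Z^{(0)}/Z^{(r)}$ and the density of the marginal of $\mu^{(0)}$ with respect to $\mu^{(r)}$ lie in $[e^{-CY},e^{CY}]$. Here $Y$ is the sum of $r$, of the number of removed factors and of the norms of the removed fields $\sqrt{\lambda_N}z_i$. Under the untilted law, $Y$ is independent of the remaining system and $\E Y\le Cr$.

Consequently the measure with density $(Z^{(r)})^s/\E(Z^{(0)})^s$ has mass at most $e^{Cr}$. By (P2), for fixed $r$, both $\eta(\mu^{(r)})$ and the Wasserstein distance between $\pi^{(r)}$ and $\pi_N$ tend to zero in this measure. Pass to a subsequence along which, for every $r$, its image under $\pi^{(r)}$ converges weakly to a finite measure $M_r$. The measure $M_0$ is the limiting law of $\pi_N$ under $\PP^s$.

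Now explore, under the untilted law, the neighbourhoods of depth $L$ of one or of two fixed variables. They converge in distribution to independent Galton--Watson trees. Their sizes have exponential moments of all orders, uniformly in $N$, so the bounds above justify passing to the limit below. Suppose that the exploration finds $r$ variables of depth less than $L$. Conditionally on it, the system on the other variables is a copy of the one with partition function $Z^{(r)}$, in which the variables of depth $L$ are uniformly placed.

By (P1), the spins of these boundary variables are asymptotically independent under $\mu^{(r)}$, and their marginals are asymptotically i.i.d.\ with law $\pi^{(r)}$. Also by (P1), restoring a variable with spin $x$ changes the term $g$ by $\ln p_{\pi^{(r)}}(x)+o(1)$ in $\mu^{(r)}$-probability. The restored gaussian fields tend to zero. Thus $Z^{(0)}/Z^{(r)}$ is asymptotic to $\mathcal Z_L$, and the Gibbs law of the explored spins to $W_L/\mathcal Z_L$, both computed with $\pi=\pi^{(r)}$. For a continuous $\chi$ and a bounded function $f$ of the neighbourhoods marked by $n$ replicas, we obtain
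\begin{equation}\label{cav1}
\lim_{N}\E^s[\chi(\pi_N)f]=\sum_r\int\chi(\pi)\,\E_\pi\big[\mathcal Z_L^s\,\la f\ra_L\,\mathbf 1(r_L=r)\big]\,M_r(d\pi)\,.
\end{equation}
Here $\E_\pi$ refers to untilted trees with i.i.d.\ boundary messages, and $\la\,\cdot\,\ra_L$ to replicas sampled from $W_L/\mathcal Z_L$. For two trees, $\mathcal Z_L$ is the product and $r_L$ the sum of the two contributions.

The same computation, restoring one variable to the system with $r+1$ variables removed, gives $M_r(d\pi)=\kappa(\pi)M_{r+1}(d\pi)$. So $M_r=\kappa^{-r}M_0$. Next take one root and $L=1$, and replace $f$ by a continuous function $f_0$ of the Gibbs marginal at the root. By symmetry between sites,
\[
\int\chi(\pi)\Big(\int f_0\,d\pi\Big)M_0(d\pi)=\int\chi(\pi)\,\frac{\E_\pi[V^sf_0(m_o)]}{\kappa(\pi)}\,M_0(d\pi)\,.
\]
Hence $M_0$-almost every $\pi$ solves \eqref{cavity}.

Finally, for $f$ depending on one neighbourhood, $\Theta(\pi):=\E_\pi[\mathcal Z_L^s\kappa(\pi)^{-r_L}\la f\ra_L]$ is continuous in $\pi$ and equals $\rho_\pi^n(f)$ on solutions. Applying \eqref{cav1} with one and with two roots shows that the empirical average of $f$ minus $\Theta(\pi_N)$ tends to zero in $L^2(\PP^s)$. The degree of a variable has bounded exponential moments under $\PP^s$ by the first paragraph, so the average degree converges as well.
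\end{proof}

\section{Entropy of spin configurations on trees}\label{sec:entropy}

\subsection{Laws on marked trees}

Let $\rho$ be a law on rooted factor trees with marks $\sigma_v$ in a finite set $\cX$. Trees are taken up to isomorphism. When their vertices need names, we list the factors below each variable in uniformly random order. For $a\in\partial o$ and $v\in\partial a$, including $v=o$, let $T_{v\to a}$ be the marked component of $v$ after deleting $a$, rooted at $v$. Define a measure on $k_\psi$-tuples of marked trees by
\[
\Lambda_\psi(f):=\E\sum_{a\in\partial o}\mathbf 1(\psi_a=\psi,\ o\text{ is the $j$th argument of }a)\,f\big((T_{v\to a})_{v\in\partial a}\big)\,.
\]
We call $\rho$ \emph{admissible} if $\Lambda_\psi$ does not depend on $j$, the size of each ball has finite moments of all orders, and the root is isolated with positive probability. The first condition holds for every local limit of finite graphs. With $c_a:=1-1/k_a$, it gives the mass transport identities
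\begin{equation}\label{MT}
\E\sum_{a\in\partial o}\sum_{v\in\partial a\setminus o}f(a,v)=\E\sum_{a\in\partial o}c_a\sum_{v\in\partial a}f(a,v)\,,\qquad
\E\sum_{a\in\partial o}c_af(a)=\sum_\psi(k_\psi-1)\Lambda_\psi(f)\,,
\end{equation}
for functions of the tree seen from $a$ and of the position of $v$ in $a$.

Let $\rho^0$ be the law obtained by taking a random star, giving the root a uniform mark, and attaching independent trees with law $\rho$ at the children. An admissible law is \emph{regular} if
\begin{equation}\label{regular}
\Big|\ln\frac{d\rho}{d\rho^0}\Big|\le C(1+|\partial o|)\qquad\text{and}\qquad\Big|\ln\frac{d\Lambda_\psi}{\alpha_\psi\,d\rho^{\otimes k_\psi}}\Big|\le C\,.
\end{equation}

Let $\pi$ solve \eqref{cavity}. Define $\hat\rho_\pi^0$ and $\hat\Lambda_\psi$ in the same way from $\hat\rho_\pi$, always computing the message at a root from its children by \eqref{BP}. Then
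\begin{equation}\label{densities}
\frac{d\hat\rho_\pi}{d\hat\rho_\pi^0}=\frac{q\,V^{s-1}}{\kappa(\pi)}\,p_\pi(\sigma_o)\prod_{a\in\partial o}\psi_a(\sigma_{\partial a})\,,\qquad
\frac{d\hat\Lambda_\psi}{\alpha_\psi\,d\hat\rho_\pi^{\otimes k_\psi}}=\psi(\sigma)\,\psi(m)^{s-1}\,,
\end{equation}
where $\psi(\sigma)$ and $\psi(m)$ are evaluated at the $k_\psi$ roots. The first identity follows from \eqref{WL}. The second follows from the first by the Mecke formula for Poisson processes, because adding a factor at the root multiplies $V$ by $\psi(m)$. The densities for $\rho_\pi$ are conditional expectations of those in \eqref{densities}. Moreover, the law of a ball $B$ has density at most $e^{C|B|}$ with respect to the Galton--Watson law. So $\rho_\pi$ is regular, with constants that do not depend on $\pi$.

\subsection{Graphs with given local statistics}

Fix $L\ge1$. Let $B_o$ be the tree cut at depth $L$. For $a\in\partial o$, let $B_a\subset B_o$ consist of $a$ and of the trees $T_{v\to a}$, $v\in\partial a$, cut at depth $L-1$. Let $R_N$ be the law of $G$, and $R$ that of the Galton--Watson tree, both with i.i.d.\ uniform marks. For admissible $\rho$ put
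\begin{equation}\label{IL}
I_L(\rho):=\KL(\rho|R)_{B_o}-\sum_\psi(k_\psi-1)\KL(\Lambda_\psi|\alpha_\psi R^{\otimes k_\psi})_{B_a}\,,
\end{equation}
where the subscript indicates the marginal. The following lemma is a factor graph version of the enumeration in \cite{BoC}. It is proved in the Appendix.

\begin{lemma}[Counting lemma]\label{LemCount}
{\rm(a)} If marked graphs with laws $P_N$ converge locally to a random admissible $\rho$, then $\liminf N^{-1}\KL(P_N|R_N)\ge\E\,I_L(\rho)^+$ for every $L$.

{\rm(b)} For every admissible $\rho$ there are laws $P_N$, supported on graphs with at most $CN$ factors, which converge locally to $\rho$ and satisfy $\limsup N^{-1}\KL(P_N|R_N)\le\liminf_LI_L(\rho)$.
\end{lemma}

Together the two parts show that $I(\rho):=\lim_LI_L(\rho)$ exists. If $\rho$ is regular, we may replace $R$ by $\rho^0$ in the first term of \eqref{IL} and by $\rho$ in the second. Indeed, both corrections are sums of $\ln(d\rho/dR)$ over trees $T_{v\to a}$ cut at depth $L-1$, and they cancel by \eqref{MT}. Hence $|I_L(\rho)|\le C$ and, by martingale convergence,
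\begin{equation}\label{Iinfty}
I(\rho)=\KL(\rho|\rho^0)-\sum_\psi(k_\psi-1)\KL(\Lambda_\psi|\alpha_\psi\rho^{\otimes k_\psi})\,.
\end{equation}

\subsection{Entropy given the past}

Attach i.i.d.\ standard gaussian variables $U=(U_{va})$ to the incidences $v\in\partial a$ of the tree, independently of everything else. Define \emph{heights} by
\[
t(o)=0\,,\qquad t(v)-t(w)=U_{va}-U_{wa}\quad\text{for }v,w\in\partial a\,.
\]
They are almost surely distinct, and a change of root only shifts them by a constant. Write $\sigma^{<u}:=(\sigma_v:t(v)<u)$, and $\sigma_X^{<u}$ for its restriction to a set $X$. Define
\[
h(\rho):=H(\sigma_o\mid T,U,\sigma^{<0})\,,\qquad h_L(\rho):=H(\sigma_o\mid B_o,U|_{B_o},\sigma_{B_o}^{<0})\,.
\]
In conditionings, $T$, $B_o$ and $B_a$ stand for the unmarked trees. We have $h_L\downarrow h$ by martingale convergence. Define also
\[
F_L(\rho):=\E\Big[-\ln\rho(\sigma_{B_o}\mid B_o)+\sum_{a\in\partial o}c_a\ln\Lambda_{\psi_a}(\sigma_{B_a}\mid B_a)\Big]\,.
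\]
Let $|B|$ count the variables of $B$. By \eqref{MT}, $\E[|B_o|-\sum_ac_a|B_a|]=1$. So, if $\bar\rho$ is the law of the unmarked tree, the chain rule gives
\begin{equation}\label{IF}
I_L(\rho)=I_L(\bar\rho)+\ln|\cX|-F_L(\rho)\,.
\end{equation}
For a solution $\pi$ of \eqref{cavity}, let $\mu$ be the law of $\sigma$ given $(T,m)$ under $\hat\rho_\pi$. The \emph{Bethe entropy} of $\pi$ is
\begin{equation}\label{S}
\cS(\pi):=\E\Big[H_\mu\big(\sigma_o,(\sigma_v)_{v\text{ child of }o}\big)-\sum_{a\in\partial o}c_aH_\mu(\sigma_{\partial a})\Big]\,.
\end{equation}

\begin{lemma}\label{LemPast}
Every admissible $\rho$ satisfies $F_L(\rho)\le h_L(\rho)$. Every solution $\pi$ satisfies
\begin{equation}\label{Sh}
\cS(\pi)\le H(\sigma_o\mid T,m,U,\sigma^{<0})\le h(\rho_\pi)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be $B_o$ or $B_a$, and let $w\in B$. Let $\ell(w,B)$ be minus the logarithm of the conditional probability of $\sigma_w$ given $B$, the variables $U$ on $B$ and $\sigma_B^{<t(w)}$, computed under $\rho$ or $\Lambda_{\psi_a}$ respectively. By the chain rule and \eqref{MT},
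\[
F_L(\rho)=\E\,\ell(o,B_o)+\E\sum_{a\in\partial o}\ \sum_{v\in\partial a\setminus o}\ \sum_{w\in B_o\cap T_{v\to a}}\big(\ell(w,B_o)-\ell(w,B_a)\big)\,.
\]
The first term is $h_L(\rho)$. Since $B_a\subset B_o$, each difference has non-positive conditional expectation, by the non-negativity of relative entropy. This proves the first claim.

The same argument applies to $\hat\rho_\pi$ if the messages are regarded as part of the unmarked tree. By \eqref{WL} and \eqref{densities}, the conditional laws of $\sigma_{B_o}$ and $\sigma_{B_a}$ are then the marginals of $\mu$. Since $\mu$ is a Markov field, passing from depth $1$ to depth $L$ adds to each of their entropies a sum of terms $H_\mu(\sigma_{B_a\cap T_{v\to a}}\mid\sigma_v)$. These cancel by \eqref{MT}. So the analogue of $F_L$ equals $\cS(\pi)$ for all $L$, and letting $L\to\infty$ gives the first inequality in \eqref{Sh}. The second holds because conditioning reduces entropy.
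\end{proof}

These local quantities bound the entropy of configurations on finite graphs.

\begin{lemma}\label{LemUpper}
Suppose that the law of $G$ has relative entropy at most $CN$ with respect to its untilted law.

{\rm(a)} If $(G,\sigma)$ converges locally to a non-random admissible $\rho$, then $\limsup N^{-1}H(\sigma\mid G)\le h(\rho)$.

{\rm(b)} In the setting of Proposition~\ref{PropCavity}, $\limsup N^{-1}H(\sigma\mid G,z)\le\E\,\cS(\pi)$.
\end{lemma}

\begin{proof}
In case (a) let $z$ be constant. Sample $n$ copies of $\sigma$ independently given $(G,z)$. Pass to a subsequence which realises the $\limsup$ and along which $(G,\sigma^1,\ldots,\sigma^n)$ converges locally to a random $\rho^n$. This is possible because the unmarked graphs converge, and $\rho^n$ is admissible. The relative entropy of $(G,\sigma^1,\ldots,\sigma^n)$ with respect to $R_N$ is at most $CN+nN\ln q-nH(\sigma\mid G,z)$. By Lemma~\ref{LemCount}(a) and \eqref{IF},
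\[
\limsup_N\frac1NH(\sigma\mid G,z)\le\frac{\E F_L(\rho^n)+C_L}n\,,
\]
where $C_L$ does not depend on $n$.

In case (a), each replica has law $\rho$ under $\rho^n$. Thus $F_L(\rho^n)\le h_L(\rho^n)\le nh_L(\rho)$ by Lemma~\ref{LemPast} and subadditivity. Let $n\to\infty$ and then $L\to\infty$.

In case (b), $\rho^n=\rho_\pi^n$ and we take $L=1$. Let $B$ be $B_o$ or $B_a$. The replicas on $B$ are i.i.d.\ given the messages, and their empirical distribution is a sufficient statistic. For fixed $B$, their mutual information with the messages is therefore at most $q^{|B|}\ln(n+1)$. It follows that $F_1(\rho_\pi^n)=n\cS(\pi)+O(\ln(n+1))$, uniformly in $\pi$. Let $n\to\infty$.
\end{proof}

\subsection{Two replicas with a common remote past}

Let $\rho$ be regular, with marks in $\Sigma$, and let $\rho_T$ be the law of $\sigma$ given $T$. For fixed $(T,U)$, the \emph{remote past} $\cG$ is the intersection over $u\in\R$ of the $\sigma$-fields generated by $\sigma^{<u}$. Let $\rho_T^{(2)}$ be the law of a pair $(\sigma,\sigma')$, where $\sigma\sim\rho_T$ and $\sigma'$ is sampled from $\rho_T(\,\cdot\mid\cG)(\sigma)$. Put
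\begin{equation}\label{omega}
\omega(T,\sigma):=\rho_T(e_{\sigma_o}\mid\cG)=\lim_{u\to-\infty}\rho_T(e_{\sigma_o}\mid\sigma^{<u})\,.
\end{equation}
Changing finitely many $U_{va}$ moves the heights by bounded amounts and leaves $\cG$ unchanged. By Kolmogorov's zero-one law, given $T$, the measure $\rho_T^{(2)}$ and the element $\omega(T,\cdot)$ of $L^2(\rho_T)$ almost surely do not depend on $U$. We thus obtain a law $\rho^{(2)}$ on trees with marks in $\Sigma^2$. It is symmetric, both of its marginals are $\rho$, and $\omega(T,\sigma)=\omega(T,\sigma')$ almost surely.

\begin{proposition}\label{PropPair}
The law $\rho^{(2)}$ is regular and $I(\rho^{(2)})\le I(\rho)+\ln q-h(\rho)$.
\end{proposition}

\begin{proof}
\emph{Step 1: an expression for $I(\rho^{(2)})-I(\rho)$.}
Under $\Lambda_\psi$, the conditional law of the spins given the trees is $\rho_T$, whichever argument of the factor is taken as the root of $T$. The remote past does not depend on this choice either. Hence $\rho^{(2)}$ is admissible.

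We use two kinds of partition of the variables. The partition at $o$ has the blocks $\{o\}$ and $T_{v\to a}$ for the children $v$ of $o$. The partition at $a\in\partial o$ has the blocks $T_{v\to a}$, $v\in\partial a$. To a block $X$ we attach a reference law $\rho_X$. It is uniform if $X$ is the block $\{o\}$ of the first partition. Otherwise it is the conditional law under $\rho$ of the spins given that the whole tree is $T_{v\to a}$. In particular $\rho_X$ is the same in both partitions when they share the block $X$.

Fix one such partition. By \eqref{regular}, $\rho_T$ has a density $\gamma$ with respect to $Q:=\bigotimes_X\rho_X$, where $|\ln\gamma|\le C(1+|\partial o|)$ at $o$ and $|\ln\gamma|\le C$ at $a$. Let $\gamma_u:=Q(\gamma\mid\sigma^{<u})$ and $\gamma_{-\infty}:=Q(\gamma\mid\cG)$, and put
\[
\Gamma:=\rho_T(\ln\gamma)-\rho_T(\ln\gamma_{-\infty})\,.
\]
We write $\Gamma_o$ or $\Gamma_a$ according to the partition.

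Under $Q$, the conditional expectation of a product of functions of different blocks, given $\sigma^{<u}$, factorises. Letting $u\to-\infty$ shows that the pair law built from $Q$ is the product of the pair laws of the blocks. With respect to this product, $\rho_T^{(2)}$ has density $\gamma(\sigma)\gamma(\sigma')/\gamma_{-\infty}(\sigma)$. So $\rho^{(2)}$ is regular, and passing from $\rho$ to $\rho^{(2)}$ increases the conditional relative entropy by $\Gamma$. By \eqref{Iinfty} and \eqref{MT},
\begin{equation}\label{pair1}
I(\rho^{(2)})-I(\rho)=\E\Big[\Gamma_o-\sum_{a\in\partial o}c_a\Gamma_a\Big]\,.
\end{equation}

\emph{Step 2: revealing the spins in order of height.}
Fix $\eps>0$. For a block $X$ and $\delta\in\{0,\eps\}$ let
\[
D_X(u,\delta):=\rho_T\Big[\KL\Big(\rho_T\big(\sigma_X^{<u+\eps}\in\cdot\,\big|\,\sigma_X^{<u},\sigma_{X^c}^{<u+\delta}\big)\,\Big|\,\rho_X\big(\sigma_X^{<u+\eps}\in\cdot\,\big|\,\sigma_X^{<u}\big)\Big)\Big]
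\]
and $A_X(\delta):=\eps^{-1}\int_\R D_X(u,\delta)\,du$. Raise the level from $u$ to $u+\eps$ in one block at a time. By the chain rule, $\rho_T(\ln\gamma_{u+\eps})-\rho_T(\ln\gamma_u)$ is a sum over blocks of relative entropies like $D_X$, in which some of the other blocks are revealed up to $u$ and the rest up to $u+\eps$. Revealing more of $X^c$ increases such a term, by convexity of relative entropy. So the term of $X$ lies between $D_X(u,0)$ and $D_X(u,\eps)$.

Sum over $u\in u_0+\eps\mathbb Z$. The increments add up to $\Gamma$, by forward and reverse martingale convergence and the bound on $\ln\gamma$. Averaging over $u_0\in[0,\eps)$ gives
\begin{equation}\label{sandwich}
\sum_XA_X(0)\le\Gamma\le\sum_XA_X(\eps)\,.
\end{equation}
Write $A_{v\to a}$ for $A_X$ when $X=T_{v\to a}$. It is unchanged by a common shift of the heights, so it depends only on the tree and the variables $U$ as seen from $a$, and \eqref{MT} applies to it. We use the upper bound in \eqref{sandwich} at $o$ and the lower bound at each $a$. Then \eqref{pair1} becomes
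\begin{equation}\label{pair2}
I(\rho^{(2)})-I(\rho)\le\E A_{\{o\}}(\eps)+\E\sum_{a\in\partial o}\sum_{v\in\partial a\setminus o}\big(A_{v\to a}(\eps)-A_{v\to a}(0)\big)\,.
\end{equation}

\emph{Step 3: shifting the increments.}
Adding $\eps$ to $U_{va}$ raises $T_{v\to a}$ by $\eps$ relative to its complement. This turns $A_{v\to a}(0)$ into $A_{v\to a}(\eps)$. The shift changes the law of $U$ by at most $\eps$ in total variation, and $0\le A_{v\to a}(0)\le\Gamma_a\le C$. Hence the last term in \eqref{pair2} is at most $C\eps$.

For the block $\{o\}$, the quantity $D_{\{o\}}(u,\eps)$ vanishes unless $-\eps<u\le0$. In that case it is at most $\ln q-H_{\rho_T}(\sigma_o\mid\sigma_{\{o\}^c}^{<\eps})$. Adding $\eps$ to all $U_{oa}$, $a\in\partial o$, lowers every other height by $\eps$, and so turns $\sigma^{<0}$ into $\sigma_{\{o\}^c}^{<\eps}$. This shift costs at most $\eps|\partial o|$ in total variation. Therefore $\E A_{\{o\}}(\eps)\le\ln q-h(\rho)+C\eps$. Letting $\eps\downarrow0$ in \eqref{pair2} completes the proof.
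\end{proof}

\section{The replica symmetric formula: proof of Theorems~\ref{ThMain} and \ref{ThLocal}}\label{sec:proof}

Let $\tilde R_N$ be the product of $R_N$, with marks in $\Sigma$, and of the law of $z$. Then $\E Z_{N,\lambda}^s=q^N\tilde R_N(e^{\cH_{N,\lambda}(\sigma)}Z_{N,\lambda}^{s-1})$. Apply the Gibbs variational principle to this expectation, and then to $\ln Z_{N,\lambda}$. Since $s>1$, every law $P$ of $(G,z,\sigma)$ with finite relative entropy satisfies
\begin{equation}\label{var}
N\varphi_N(s,\lambda)\ge N\ln q-\KL(P|\tilde R_N)+s\,\E_P\cH_{N,\lambda}(\sigma)+(s-1)H_P(\sigma\mid G,z)\,,
\end{equation}
with equality for $P=\PP^s$. The local counterpart of the energy is
\[
\cE(\rho):=g(\E e_{\sigma_o})+\sum_\psi\Lambda_\psi(\ln\psi(\sigma))\,.
\]
For a solution $\pi$ of \eqref{cavity} we set
\[
J(\pi):=\ln q-I(\rho_\pi)+s\,\cE(\rho_\pi)+(s-1)\cS(\pi)\,.
\]
A direct computation, given in the Appendix, shows that
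\begin{equation}\label{JB}
J(\pi)=\cB_s(\pi)\qquad\text{if $\pi$ is endogenous.}
\end{equation}

\subsection{Lower bound}

Let $\underline\varphi(\lambda):=\liminf_N\varphi_N(s,\lambda)$.

\begin{proposition}\label{PropLower}
Let $\pi$ solve \eqref{cavity}, and let $\omega$ be defined by \eqref{omega} for $\rho=\rho_\pi$. For every $\lambda\ge0$,
\begin{equation}\label{lower}
\underline\varphi(\lambda)\ge J(\pi)+(s-1)\big(h(\rho_\pi)-\cS(\pi)\big)+\tbinom s2\lambda\,\rho_\pi(|\omega|^2)\,.
\end{equation}
\end{proposition}

\begin{proof}
Write $\rho=\rho_\pi$. Take the laws of $(G,\sigma,\sigma')$ given by Lemma~\ref{LemCount}(b) for $\rho^{(2)}$. Let $K_N$ and $K_N'$ be the relative entropies of $(G,\sigma)$ and $(G,\sigma')$ with respect to $R_N$. By the chain rule and Proposition~\ref{PropPair},
\[
\limsup_N\frac1N\big(K_N'-H(\sigma\mid G,\sigma')\big)\le I(\rho)-h(\rho)\,.
\]
On the other hand, $\liminf K_N'/N\ge I(\rho)$ by Lemma~\ref{LemCount}(a), and $\limsup H(\sigma\mid G,\sigma')/N\le h(\rho)$ by Lemma~\ref{LemUpper}(a). So both sequences converge to these bounds. The same holds with $\sigma$ and $\sigma'$ exchanged. In particular,
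\begin{equation}\label{saturate}
\frac{K_N}N\to I(\rho)\qquad\text{and}\qquad\frac1NH(\sigma\mid G,\sigma')\to h(\rho)\,.
\end{equation}

Approximate $\omega$ in $L^2(\rho)$ by a $\Pr(\Sigma)$-valued function of a ball of finite depth. Evaluating this function at all variables of $(G,\sigma)$ and of $(G,\sigma')$ gives vectors $w,w'\in\R^{N\times\Sigma}$. Given $(G,\sigma,\sigma')$, let $z$ be gaussian with identity covariance and mean $\sqrt\lambda\,(e(\sigma)+(s-1)w)$. Let $P$ be the law of $(G,z,\sigma)$. Then
\begin{align*}
\KL(P|\tilde R_N)&=K_N+\tfrac\lambda2\,\E|e(\sigma)+(s-1)w|^2\,,\\
\E\cH_{N,\lambda}(\sigma)&=N\cE(\rho)+o(N)+\lambda\big(\tfrac N2+(s-1)\E[w\cdot e(\sigma)]\big)\,,\\
H(\sigma\mid G,z)&\ge H(\sigma\mid G,\sigma')-\tfrac\lambda2\,\E|e(\sigma)+(s-1)w-sw'|^2\,.
\end{align*}
For the last line, condition also on $\sigma'$, and bound the mutual information of $\sigma$ and $z$ given $(G,\sigma')$ by comparing with the gaussian law of mean $s\sqrt\lambda\,w'$.

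Insert these three relations and \eqref{saturate} into \eqref{var}. Let $N\to\infty$, and then let the approximation converge to $\omega$. Put $\theta:=\rho(|\omega|^2)=\rho(\omega\cdot e_{\sigma_o})$. Since $\omega(T,\sigma)=\omega(T,\sigma')$, the terms containing $\lambda$ tend to
\[
-\frac\lambda2\big(1+(s^2-1)\theta\big)+s\lambda\Big(\frac12+(s-1)\theta\Big)-\frac{(s-1)\lambda}2(1-\theta)=\binom s2\lambda\theta\,.
\]
The other terms tend to $\ln q-I(\rho)+s\cE(\rho)+(s-1)h(\rho)$, which proves \eqref{lower}.
\end{proof}

\subsection{Choice of the perturbation and upper bound}

Let $\overline\varphi:=\limsup_N\varphi_N(s)$, and work along a subsequence on which $\varphi_N(s)\to\overline\varphi$. Define
\[
d:=\limsup_{\lambda\downarrow0}\frac{\underline\varphi(\lambda)-\overline\varphi}{\binom s2\lambda}\in[-\infty,1]\,,
\]
and choose $\delta_j\downarrow0$ realising this $\limsup$. By Lemma~\ref{LemPure} and $|\mathsf m|^2\le N$, for each $N$ and $j$ there is $\lambda\in[\delta_j,2\delta_j]$ with $\E^s\|\mathsf C\|^2\le N/\delta_j$. By the same lemma $\varphi_N(s,\cdot)$ is convex, so at this $\lambda$
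\[
\frac1N\E^s|\mathsf m|^2\ge\frac{\varphi_N(s,\delta_j)-\varphi_N(s,0)}{\binom s2\delta_j}\,.
\]
Letting $j=j(N)\to\infty$ slowly, we obtain $\lambda_N\to0$ with $\E^s\|\mathsf C\|=o(N)$ and $\liminf N^{-1}\E^s|\mathsf m|^2\ge d$. Let $\pi$ be a random limit provided by Proposition~\ref{PropCavity}. Then
\begin{equation}\label{slope}
\E\int|m|^2\,\pi(dm)\ge d\,.
\end{equation}

We now use the case of equality in \eqref{var}, at $\lambda=\lambda_N$. By Jensen's inequality, the relative entropy of $(G,z)$ under $\PP^s$ is at most $\ln\E Z_{N,\lambda}^{2s}-2\ln\E Z_{N,\lambda}^s\le CN$. Gaussian integration by parts shows that the perturbation contributes $O(\lambda_NN)$ to the energy, so the energy per variable tends to $\E\,\cE(\rho_\pi)$. The relative entropy of $(G,z,\sigma)$ is at least that of $(G,\sigma)$, which we bound by Lemma~\ref{LemCount}(a) with $L\to\infty$. We bound the conditional entropy by Lemma~\ref{LemUpper}(b). Since $\varphi_N(s)\le\varphi_N(s,\lambda_N)$, this gives
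\begin{equation}\label{upper}
\overline\varphi\le\E J(\pi)\,.
\end{equation}

\subsection{The case of equality and endogeny}

By \eqref{Sh} and by \eqref{lower} with $\lambda=0$, almost surely
\[
J(\pi)\le J(\pi)+(s-1)\big(h(\rho_\pi)-\cS(\pi)\big)\le\underline\varphi(0)\le\overline\varphi\,.
\]
Comparing with \eqref{upper}, we see that the limit $\varphi(s)$ exists and that, almost surely,
\[
J(\pi)=\varphi(s)\qquad\text{and}\qquad h(\rho_\pi)=\cS(\pi)\,.
\]
Fix such a $\pi$. Inequality \eqref{lower} with $\lambda>0$ now gives
\begin{equation}\label{omegad}
\rho_\pi(|\omega|^2)\le d\,.
\end{equation}

Both inequalities in \eqref{Sh} are equalities. Thus, for almost every $(T,U)$, the spin $\sigma_o$ and the messages $m$ are conditionally independent given $\sigma^{<0}$. Subtracting an integer $n\ge1$ from all $U_{oa}$, $a\in\partial o$, preserves null sets and replaces $\sigma^{<0}$ by $\sigma^{<-n}$. So the conditional independence also holds given $\sigma^{<-n}$. Letting $n\to\infty$ in \eqref{omega},
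\[
\omega=\lim_{n\to\infty}\E[e_{\sigma_o}\mid T,m,U,\sigma^{<-n}]\,,\qquad\text{and hence}\qquad\E[\omega\mid T,m]=m_o\,.
\]
It follows that
\[
\rho_\pi(|\omega|^2)=\int|m|^2\,\pi(dm)+\hat\rho_\pi\big(|\omega-m_o|^2\big)\,.
\]
Average over $\pi$ and use \eqref{slope} and \eqref{omegad}. The last term must vanish for almost every $\pi$. So $m_o=\omega(T,\sigma)$, and $\pi$ is endogenous.

By \eqref{JB}, $\cB_s(\pi)=J(\pi)=\varphi(s)$ almost surely. Conversely, \eqref{JB}, \eqref{Sh} and \eqref{lower} show that every endogenous solution has Bethe value at most $\varphi(s)$. This proves Theorem~\ref{ThMain}. Since $\varphi_N(s)$ converges, the choice of $\lambda_N$ can be made along the full sequence, and the argument applies to every limit given by Proposition~\ref{PropCavity}. This proves Theorem~\ref{ThLocal}. \qed

\section{Proof of the corollaries}\label{sec:cor}

Corollary~\ref{CorRenyi} is immediate, because the divergence equals $(s-1)^{-1}\ln\E Z_N^s$.

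\begin{proof}[Proof of Corollary~\ref{CorLD}]
The upper bound is Markov's inequality. Take $\lambda=0$. For small $t$ of either sign, $N^{-1}\ln\E^sZ_N^t\to\varphi(s+t)-\varphi(s)$. By the Chernoff bound and differentiability, the event $|\ln Z_N-Nx|\le N\eps$ has $\PP^s$-probability tending to one. Undoing the tilt shows that its probability is at least $\exp(N(\varphi(s)-s(x+\eps))+o(N))$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorHard}]
Let $Z^\delta$ be the partition function with weights $\psi+\delta$, where $\delta\le1$. Let $M$ be the number of factors, $\alpha:=\sum_\psi\alpha_\psi$ and $c:=(1+\delta)^{s-1}$. Expanding over sets $A$ of factors, $Z^\delta(G)=\sum_A\delta^{|A|}Z_N(G\setminus A)$. H\"older's inequality and the Mecke formula give
\[
\E Z_N^s\le\E(Z^\delta)^s\le\E\Big[c^M\sum_A\delta^{|A|}Z_N(G\setminus A)^s\Big]=e^{N\alpha c\delta}\,\E[c^MZ_N^s]\,.
\]
The empty graph shows that $\E Z_N^s\ge e^{-CN}$, while $Z_N\le e^{C(N+M)}$. So for a large constant $C'$, independent of $\delta$, the event $M>C'N$ contributes at most $\E Z_N^s$ to the last expectation. Hence $\E(Z^\delta)^s\le2e^{C\delta N}\E Z_N^s$, and the claim follows from Theorem~\ref{ThMain}.
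\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorConvex}]
By Theorem~\ref{ThMain} it suffices to show that $\varphi(s)\ge\cB_s(\pi)$ for every $\pi$. We use the interpolation of \cite{FL}. At time $t\in[0,1]$, multiply all densities by $t$. For each variable, each $\psi$ and each $j\le k_\psi$, add $\Poi((1-t)\alpha_\psi)$ unary factors, obtained from $\psi$ by inserting i.i.d.\ messages with law $\pi$ in all positions except $j$. The normalised log-moment is $\ln\E V^s$ at $t=0$ and $\varphi_N(s)$ at $t=1$.

Add the gaussian perturbation and average over $\lambda\in[0,N^{-1/2}]$, which changes these values by $o(1)$. Lemma~\ref{LemPure} holds for the interpolating system, so $\E^s\|\mathsf C\|^2\le N^{3/2}$ on average. By (P1), the averaged derivative in $t$ is, up to $o(1)$ uniformly in $t$, the average of
\[
\E^s\big[\Phi(\pi_N)-\Phi(\pi)-\Phi'(\pi)(\pi_N-\pi)\big]-\sum_\psi\alpha_\psi(k_\psi-1)\Big(\int\psi^s\,d\pi^{\otimes k_\psi}-1\Big)\,.
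\]
The first term is non-negative by convexity, and integrating over $t$ gives the claim.

For $K$-SAT at density $\alpha$ and inverse temperature $\beta$,
\[
\Phi(\pi)=\alpha\sum_{n\ge0}\binom sn(e^{-\beta}-1)^n\Big(\int\frac{m(1)^n+m(-1)^n}2\,\pi(dm)\Big)^K\,.
\]
The terms $n=0,1$ are constant. The others are convex when $1<s\le2$, because their coefficients are non-negative.
\end{proof}

\section*{Appendix}

\subsection*{Proof of Lemma~\ref{LemCount}}

Fix $L$ and a cutoff $\Delta$. The \emph{code} of a rooted marked tree is the list of its truncations at depths $0,\ldots,L-1$, where a truncation with more than $\Delta$ nodes is replaced by a symbol $*$. The \emph{type} $\tau$ of a factor $a$ consists of $\psi_a$ and of the codes of the trees $T_{v\to a}$, $v\in\partial a$. There are finitely many such types, and we write $\alpha_\tau,k_\tau$ for the corresponding density and arity. The type of a variable is $y=(x,(d_{\tau j}))$. Here $x$ is its mark, and $d_{\tau j}$ is the number of factors of type $\tau$ of which it is the $j$th argument.

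Let $\mu$ be a law on variable types for which $\nu_\tau:=\mu(d_{\tau j})$ does not depend on $j$. Let $\Pi_\nu$ be the law under which $x$ is uniform and the $d_{\tau j}\sim\Poi(\nu_\tau)$ are independent. With $\alpha:=\sum_\psi\alpha_\psi$, define
\[
I^\Delta(\mu):=\KL(\mu|\Pi_\nu)+\sum_\tau\nu_\tau\Big(\ln\frac{\nu_\tau}{\alpha_\tau}-1\Big)+\alpha\,.
\]

\subsubsection*{Enumeration}
Fix $y_1,\ldots,y_N$ such that $\sum_id_{\tau j}(y_i)=n_\tau$ for all $j$, with $\sum_\tau n_\tau\le AN$ for a constant $A$. Consider the ways of assigning to each factor of $G$ a type with the correct weight function, so that each variable $i$ has the degrees $d_{\tau j}(y_i)$. Their expected number is
\[
e^{-\alpha N}\prod_\tau\frac{(\alpha_\tau N^{1-k_\tau})^{n_\tau}}{n_\tau!}\prod_{\tau,j}\frac{n_\tau!}{\prod_id_{\tau j}(y_i)!}\,.
\]
Multiplied by $|\cX|^{-N}$, this bounds the $R_N$-probability that the variables have the types $y_i$. The bound is an equality if each $y_i$ is the type of the root of some tree. Indeed, the depth $\ell$ entry of the code of $T_{v\to a}$ is a function of the mark of $v$ and of the depth $\ell-1$ entries arriving through its other factors. If all the $y_i$ obey this rule, induction on $\ell$ shows that the assigned types are the true ones.

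Let $\mu_N$ be the empirical law of the $y_i$. If there are $b$ pairs $(\tau,j)$, then there are $O(\sqrt N)$ types of degree at most $N^{1/2b}$, and $O(N^{1-1/2b})$ variables have larger degree. So the support of $\mu_N$ has size $O(N^{1-1/2b})$. Consequently $\mu_N$ takes $e^{o(N)}$ possible values, and each of them corresponds to $e^{NH(\mu_N)+o(N)}$ sequences. By Stirling's formula, uniformly for fixed $A$,
\begin{equation}\tag{A.1}\label{types}
R_N(\text{the empirical law of the types is }\mu_N)\le\exp\big(-NI^\Delta(\mu_N)+o(N)\big)\,,
\end{equation}
with equality if $\mu_N$ is supported on types of roots of trees.

\subsubsection*{Removing the cutoff}
For admissible $\rho$ let $\mu^\Delta$ be the law of the type of the root. We claim that $I^\Delta(\mu^\Delta)\to I_L(\rho)$ as $\Delta\to\infty$. The types become finer as $\Delta$ grows, and $\mu^\Delta$ and $\Pi_\nu$ are images of their versions without cutoff. Thus $\KL(\mu^\Delta|\Pi_\nu)$ and $\sum_\tau\nu_\tau\ln\nu_\tau$ converge monotonically to their values at $\Delta=\infty$. A ball $t$ with $n$ nodes has $|\ln R(t)|\le Cn^2$, so all sums below converge absolutely by the moment assumption.

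Without cutoff, $y$ is equivalent to $B_o$, and $\tau=(\psi,t_1,\ldots,t_k)$ is $B_a$. Under $R$, the number of factors at the root with weight $\psi$, root position $j$ and subtrees $(t_l)_{l\ne j}$ is Poisson with mean $\alpha_\psi\prod_{l\ne j}R(t_l)$. Hence
\[
\KL(\rho|R)_{B_o}=\KL(\mu^\infty|\Pi_\nu)+\sum_{\tau,j}\nu_\tau\Big(\ln\frac{\nu_\tau}{\alpha_\tau\prod_{l\ne j}R(t_l)}-1\Big)+\sum_\psi k_\psi\alpha_\psi\,.
\]
The term subtracted in \eqref{IL} is
\[
\sum_\tau(k_\tau-1)\nu_\tau\Big(\ln\frac{\nu_\tau}{\alpha_\tau\prod_lR(t_l)}-1\Big)+\sum_\psi(k_\psi-1)\alpha_\psi\,.
\]
In the difference the terms $\ln R(t_l)$ cancel, and what remains is $I^\infty(\mu^\infty)$. This proves the claim.

\subsubsection*{Part (a)}
Partition the graphs with at most $AN$ factors according to $\mu_N$, and put all other graphs in one cell. By data processing and \eqref{types},
\[
\frac1N\KL(P_N|R_N)\ge\E\big[I^\Delta(\mu_N)^+\,\mathbf 1(\text{at most $AN$ factors})\big]-o(1)\,.
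\]
Local convergence implies convergence of $\mu_N$ and of its means, and $I^\Delta$ is lower semicontinuous for this convergence. Apply Fatou's lemma as $N\to\infty$, then as $A\to\infty$, and then as $\Delta\to\infty$.

\subsubsection*{Part (b)}
Sample $y_1,\ldots,y_N$ independently from $\mu^\Delta$. The vector $\sum_i(d_{\tau j}(y_i)-d_{\tau1}(y_i))_{\tau,j}$ is a centred lattice random walk with finite variance. Its steps vanish with positive probability, since the root can be isolated. By the local limit theorem it equals zero with probability at least $N^{-C}$.

All moments of the degree are finite. So any fixed deviation of $\mu_N$ from $\mu^\Delta$, or of the empirical means of $d_{\tau j}$ and $\ln d_{\tau j}!$ from their expectations, has probability smaller than any power of $N$. We can therefore choose deterministic sequences $(y_i)$ for which the walk vanishes and all these quantities converge. Entropy is lower semicontinuous, so $\limsup I^\Delta(\mu_N)\le I^\Delta(\mu^\Delta)$.

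Let $P_N$ be $R_N$ conditioned on the empirical law of the types being $\mu_N$. By the case of equality in \eqref{types}, $\limsup N^{-1}\KL(P_N|R_N)\le I^\Delta(\mu^\Delta)$. A variable type containing no $*$ determines the ball of depth $L$, and the $\mu^\Delta$-probability of containing a $*$ vanishes as $\Delta\to\infty$. It remains to let $\Delta$ and $L$ tend to infinity slowly with $N$, with $L$ running through a sequence that realises $\liminf_LI_L(\rho)$. \qed

\subsection*{Proof of identity \eqref{JB}}

Under $\hat\rho_\pi$ the spin $\sigma_o$ has law $\bar m$, so $\E\ln p_\pi(\sigma_o)=g(\bar m)$ by Euler's identity. Put
\[
\mathcal F:=\E\ln V-\sum_\psi(k_\psi-1)\hat\Lambda_\psi(\ln\psi(m))\,,
\]
where expectations are now under $\hat\rho_\pi$. Given $(T,m)$, the spins of the root and its children have law $V^{-1}p_\pi(\sigma_o)\prod_a\psi_a(\sigma_{\partial a})\prod_vm_v(\sigma_v)$. The spins around $a$ have law $\psi_a(m)^{-1}\psi_a(\sigma_{\partial a})\prod_{v\in\partial a}m_{v\to a}(\sigma_v)$, where $m_{v\to a}$ is the message at the root of $T_{v\to a}$. Substitute these laws into \eqref{S}. The logarithms of the messages cancel by \eqref{MT}, which leaves
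\[
\cS(\pi)=\mathcal F-\cE(\rho_\pi)\,.
\]

If $\pi$ is endogenous, the densities \eqref{densities} are functions of the trees and spins alone. They are then the densities appearing in \eqref{Iinfty}, and
\begin{align*}
\KL(\rho_\pi|\rho_\pi^0)&=\ln q-\ln\kappa(\pi)+(s-1)\E\ln V+g(\bar m)+\sum_\psi k_\psi\Lambda_\psi(\ln\psi(\sigma))\,,\\
\KL(\Lambda_\psi|\alpha_\psi\rho_\pi^{\otimes k_\psi})&=\Lambda_\psi(\ln\psi(\sigma))+(s-1)\hat\Lambda_\psi(\ln\psi(m))-\alpha_\psi\Big(\int\psi^s\,d\pi^{\otimes k_\psi}-1\Big)\,.
\end{align*}
Hence $I(\rho_\pi)=\ln q-\cB_s(\pi)+\cE(\rho_\pi)+(s-1)\mathcal F$. Together with the expression for $\cS(\pi)$, this is \eqref{JB}. \qed

\end{document}
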